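\documentclass[floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\:\text{GeV}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cZ}{{\cal Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{How far can null results separate the Higgs boson scenarios of the phenomenological NMSSM?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 125 GeV Higgs boson may be the lightest CP-even state of the NMSSM ($\cH_0$), one of a quasi-degenerate pair ($\cH_1$), or the second lightest state ($\cH_2$). A global fit with flat priors ranked $\cH_2$ first and left open whether stronger constraints would settle the comparison. We study this question analytically. For a general bounded likelihood and a two-parameter family of priors, we derive the leading behaviour of the evidences when the singlet admixture of the observed boson is limited to $\epsilon$. For flat priors, and if the singlino may be heavy, the evidences of $\cH_1$, $\cH_0$ and $\cH_2$ scale as $1$, $\epsilon^{1/2}$ and $\epsilon$, so $\cH_2$ falls from first place to last. If the singlino must be light, the Bayes factor between $\cH_0$ and $\cH_2$ tends to a constant instead. For a singlino below 400 GeV we also prove, at leading order in $\lambda$, explicit lower bounds on the odds for $\cH_1$ and $\cH_2$. These include direct detection blind spots and do not weaken when the experimental limits improve together.
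\end{abstract}

\maketitle

\section{Introduction}

The scalar discovered at the Large Hadron Collider (LHC), $h_{125}$, behaves so far like the Higgs boson of the Standard Model. It need not be the only scalar, or the lightest one. The Next-to-Minimal Supersymmetric Standard Model (NMSSM) \cite{review} has three CP-even Higgs bosons, and the singlet-like one can lie above, close to \cite{Gunion,AC} or below $h_{125}$.

AbdusSalam \cite{AS} compared these possibilities in the 26-parameter phenomenological NMSSM (pNMSSM). Let $m_s$ be the mass of whichever of the two lighter CP-even states is not $h_{125}$. The scenarios are:
\begin{itemize}
\item $\cH_0$: $m_s>128\GeV$, so that $h_{125}$ is the lightest state.
\item $\cH_1$: $122\GeV\le m_s\le128\GeV$, with the two signals added.
\item $\cH_2$: $m_s<122\GeV$, so that $h_{125}$ is the second lightest state.
\end{itemize}
The fit gave Bayes factors of 28.8 for $\cH_2$ against $\cH_0$ and 79.0 for $\cH_2$ against $\cH_1$. The comparison of $\cH_0$ with $\cH_1$ was inconclusive. Only flat priors could be sampled, and it was concluded that a decisive result requires tighter constraints.

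The closest later work is that of Zhou, Cao, Lian and Zhang \cite{Zhou}. For singlino dark matter that co-annihilates with Higgsinos they found $\ln\cZ=-27.5$ when $h_{125}$ is the lightest scalar and $-27.0$ when it is the second lightest. They found a larger evidence in a region with large $\lambda$, which they expected direct detection to test. Related comparisons exist for the general NMSSM \cite{Cao,GNMSSM}. These are numerical estimates for particular priors and data sets. They do not say how the Bayes factors will move as limits improve.

The aim of this article is to establish that dependence for whole classes of priors and likelihoods. Theorem~\ref{th1} gives the leading power of each evidence, and its coefficient, as the limit on singlet mixing tightens. Theorem~\ref{th2} gives explicit bounds at any precision for a light singlino. To our knowledge neither result has been obtained before.

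Several ingredients are known. Integrating out a sharply measured mass follows Refs.~\cite{Allanach,Cabrera}. That evidence exponents are set by the geometry of the allowed set is the theme of singular learning theory \cite{Watanabe,Lin}. We also use Higgs alignment \cite{Carena}, the mass shift from singlet mixing \cite{pushup} and level repulsion \cite{vNW}.

We first fix the statistical conventions, then describe the model and the constraints, and then give the results. No sampling is used.

\section{Bayesian model selection}

Let $\pi$ be a prior on the full parameter space and $L$ the likelihood. Let $\Omega_i$ be the non-tachyonic region belonging to $\cH_i$. We write
\be
\cZ_i=\int_{\Omega_i}L\,\pi ,\qquad K_{ij}=\frac{\cZ_i}{\cZ_j}\,\frac{P_j}{P_i},
\ee
where $P_i$ is the prior probability of $\cH_i$. Thus $\cZ_i/\cZ_j$ is the posterior odds and $K_{ij}$ is the Bayes factor in the convention of Ref.~\cite{AS}. On the Jeffreys scale used there, $K>100$ is strong evidence. The $P_i$ do not change when constraints are added. For flat priors, the random scan of Ref.~\cite{AS} gave
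\be\label{priorodds}
\frac{P_2}{P_0}=\frac{7646}{1867739}=4.09\times10^{-3},\qquad
\frac{P_1}{P_0}=\frac{128}{1867739}=6.85\times10^{-5}.
\ee

We consider the priors
\be\label{prior}
\pi=\lambda^{p_1-1}|\kappa|^{p_2-1}\,\pi_0,\qquad p_1,p_2>0,\qquad p\equiv p_1+p_2 ,
\ee
where $\pi_0$ is any bounded non-negative function that normalises $\pi$. Flat priors have $p_1=p_2=1$. Logarithmic priors are approached as $p\to0$.

\section{The phenomenological NMSSM}

The superpotential contains $\lambda SH_u\!\cdot\!H_d+\kappa S^3/3$, with soft trilinear parameters $A_\lambda$ and $A_\kappa$. We set $\mu=\lambda\langle S\rangle$ and $v=174\GeV$, and define
\be
y=\kappa\mu/\lambda ,\qquad m_\chi=2|y| ,
\ee
so that $m_\chi$ is the singlino mass parameter. The symbol $\zeta$ stands for all parameters other than $\lambda,\kappa,A_\lambda,A_\kappa$.

All parameters lie in a bounded box. As in Ref.~\cite{AS} we take $100\le\mu/\text{GeV}\le400$, $2\le\tan\beta\le60$ and $|A_\kappa|\le2$~TeV. We replace the lower end $10^{-4}$ of the $\lambda$ range by zero.

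In the Higgs basis $(h,H,S)$ the CP-even squared mass matrix is \cite{review,BOS}
\begin{align}
M_{hh}&=m_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta+\Delta_{hh},\nonumber\\
M_{hH}&=(\lambda^2v^2-m_Z^2)\sin2\beta\cos2\beta+\Delta_{hH},\nonumber\\
M_{HH}&=2\mu(A_\lambda+y)/\sin2\beta+(m_Z^2-\lambda^2v^2)\sin^22\beta+\Delta_{HH},\nonumber\\
M_{hS}&=\lambda\left[2\mu v-v(A_\lambda+2y)\sin2\beta+\Delta_{hS}\right],\label{M}\\
M_{HS}&=\lambda\left[-v(A_\lambda+2y)\cos2\beta+\Delta_{HS}\right],\nonumber\\
M_{SS}&=y(A_\kappa+4y)+\lambda^2\left[v^2A_\lambda\sin2\beta/(2\mu)+\Delta_{SS}\right].\nonumber
\end{align}
The $\Delta$'s are the fermion and sfermion loop corrections at zero momentum, including their QCD corrections. The corresponding effective potential involves $S$ only through $\lambda S$, so the $\Delta$'s depend on $\zeta$ alone.

We represent the theoretical error on the Higgs mass by a shift $M_{hh}\to M_{hh}+\tau$, where $\tau$ has a bounded, continuous, positive density $\rho$. The measured mass is then imposed exactly. Put
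\be
x=(125\GeV)^2,\qquad x_-=(122\GeV)^2,\qquad x_+=(128\GeV)^2 ,
\ee
and define
\be\label{defs}
D=M_{HH}-x,\quad a=M_{hh}-\frac{M_{hH}^2}{D},\quad
\lambda g=M_{hS}-\frac{M_{hH}M_{HS}}{D},\quad
u=M_{SS}-x-\frac{M_{HS}^2}{D}.
\ee
Only $u$ depends on $A_\kappa$, and $\partial u/\partial A_\kappa=y$. The surface $g=0$ is the alignment surface, on which $h_{125}$ has no singlet component whatever the value of $\lambda$.

\begin{lemma}\label{lem1}
Let $D>0$ and $u\neq0$. Then $x$ is an eigenvalue for exactly one shift,
\be\label{tau}
\tau_*=x-a+\lambda^2g^2/u .
\ee
The eigenvector is $(1,\phi,\theta)$, with $\theta=-\lambda g/u$ and $\phi=-(M_{hH}+\theta M_{HS})/D$. With $N=1+\phi^2+\theta^2$ and $m_3$ the largest mass,
\be\label{split}
(m_s^2-x)(m_3^2-x)=NDu .
\ee
Integrating the mass measurement over $\tau$ gives the factor $N\rho(\tau_*)$.
\end{lemma}

\begin{proof}
Eliminating the $H$ component from the eigenvalue equation leaves the matrix
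\[
\begin{pmatrix}a+\tau-x&\lambda g\\ \lambda g&u\end{pmatrix}.
\]
Its determinant and null vector give $\tau_*$, $\theta$ and $\phi$. The $(H,S)$ minor of $M-x$ is $Du\ne0$, so the eigenvalue is simple. It is one of the two lower eigenvalues because $m_3^2\ge M_{HH}>x$.

The adjugate of $M-x$ equals the product of its non-zero eigenvalues times the projector on its kernel. The $hh$ entry of this identity is Eq.~(\ref{split}); see also Ref.~\cite{Denton}. Finally, first-order perturbation theory gives $\partial m^2/\partial\tau=1/N$, so $\int d\tau\,\rho(\tau)\,\delta(m^2-x)=N\rho(\tau_*)$.
\end{proof}

We require $|\theta|\le1$, so that $h_{125}$ is more doublet than singlet. From now on $L$ is the likelihood of all data other than the Higgs mass, evaluated at $\tau_*$. Then
\be\label{master}
\cZ_i=\int\lambda^{p_1-1}|\kappa|^{p_2-1}F_i\;d\lambda\,d\kappa\,dA_\lambda\,dA_\kappa\,d\zeta ,\qquad
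F_i=\pi_0\,L\,N\rho(\tau_*)\,\mathbf 1_{\Omega_i},
\ee
with $F_i=0$ outside the box.

\section{Experimental constraints}

\subsection{A general likelihood}\label{general}

For Theorem~\ref{th1}, $L$ may contain any collider, flavour and dark matter data, including hard cuts. We make two assumptions.
\begin{itemize}
\item[(A1)] $L$ is bounded and vanishes outside a closed set on which the following hold: the $\Delta$'s are bounded, $M_{HH}\ge m_0^2>x_+$, and $|g'|\ge k>0$, where $g'=\partial g/\partial A_\lambda$.
\item[(A2)] For almost all values of the other parameters, $F_i$ is continuous in $A_\lambda$ at the zeros of $g$. It also has limits as $\lambda\to0$ at fixed $y$ and at fixed $\kappa>0$. We call these limits $F_i^{0}$ and $F_i^\infty$.
\end{itemize}
Since $g'=-v\sin2\beta+O(1/m_0^2)$, the last part of (A1) holds whenever the second doublet is heavy enough. Assumption (A2) says that no cut runs along the alignment surface and that the two decoupling limits exist. In the second limit the singlino, the singlet and the second doublet all become heavy.

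To $L$ we add the null result $|\theta|\le\epsilon$. It represents a limit of order $\epsilon^2$ on the depletion of the signal rates by singlet mixing. It applies to $\cH_0$ and $\cH_2$. It does not apply to $\cH_1$, where mixing only shares the signal between two states whose rates are added.

\subsection{A light singlino}\label{light}

For singlino dark matter, direct detection now favours $\lambda\lesssim0.1$ \cite{Zhou,LZ,status}. For Theorem~\ref{th2} we therefore take $m_\chi^2\le\Lambda\equiv(400\GeV)^2$ and work at leading order in $\lambda$ at fixed $y$. The singlet scalar and pseudoscalar then have squared masses \cite{review}
\be\label{LO}
c=4y^2+yA_\kappa,\qquad m_{a_s}^2=3(m_\chi^2-c),
\ee
so the physical range is $0<c<m_\chi^2$. Also $u=c-x$ and $\theta=-\lambda g/(c-x)$. The quantities $g$, $a$ and $N$ are evaluated at $\lambda=0$ and depend only on $\xi=(y,A_\lambda,\zeta)$. We keep the mixing shift in Eq.~(\ref{tau}), and we take $\pi_0$ to depend only on $A_\lambda$ and $\zeta$.

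The spin-independent (SI) amplitude from scalar exchange is $\sum_{ij}C_i(M^{-1})_{ij}f_j$, where $C_i$ and $f_j$ are the couplings to the singlino and to the nucleon. Here $C_{h,H}=O(\lambda^2)$, $C_S\propto\kappa=\lambda y/\mu$ and $f_S=O(\lambda)$. Moreover $(M^{-1})_{SS}=1/c$, and $(M^{-1})_{Sj}$ is proportional to $\lambda/c$ for a doublet index $j$. Squark exchange and the spin-dependent (SD) amplitude are $O(\lambda^2)$ and independent of $c$. Hence
\be\label{amps}
{\cal A}_{\rm SI}=\lambda^2\left(\alpha_0+\frac{\alpha_1}{c}\right),\qquad
{\cal A}_{\rm SD}=\lambda^2\alpha_Z ,
\ee
with $\alpha_0,\alpha_1,\alpha_Z$ functions of $\xi$. The zeros of ${\cal A}_{\rm SI}$ are the blind spots studied in Ref.~\cite{BOS}.

We allow any likelihood of the form
\be\label{Llight}
L=G(\lambda,|\theta|,c;\xi)\;\mathbf 1\big[|\theta|\le\epsilon(c)\big]\;
\mathbf 1\big[|{\cal A}_{\rm SI}|\le\ell_{\rm SI}\big]\;\mathbf 1\big[|{\cal A}_{\rm SD}|\le\ell_{\rm SD}\big].
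\ee
The factors have the following meaning.
\begin{itemize}
\item $G\ge0$ is bounded, non-increasing in each of $\lambda$, $|\theta|$ and $c$, and arbitrary in $\xi$. It contains the relic density from co-annihilation, flavour observables, the muon magnetic moment and sparticle production limits, which do not depend on $\lambda$ or $c$ at this order. It may also contain any further limit that relaxes when the singlet couples more weakly or the pseudoscalar becomes heavier.
\item $\epsilon(c)$ is an arbitrary mass-dependent limit on mixing. It combines the signal strengths with direct searches for the second scalar.
\item $\ell_{\rm SI}$ and $\ell_{\rm SD}$ are the direct detection limits, imposed as cuts as in Ref.~\cite{AS}.
\end{itemize}
The three limits may depend on $\xi$. The direct detection limits will enter only through their ratio, in the form of a constant $Q$ such that
\be\label{Q}
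|\alpha_0|\,\ell_{\rm SD}\le Q\,|\alpha_Z|\,\ell_{\rm SI}.
\ee

To estimate $Q$, take the gauginos, squarks and second doublet to be heavy. The cross sections given in Refs.~\cite{Zhou,BOS} then imply, for the $\alpha_0$ term alone,
\be
\frac{\sigma_{\rm SI}}{\sigma_{{\rm SD},n}}\simeq1.6\times10^{-5}\;\frac{2\,(2y-\mu\sin2\beta)^2}{v^2\cos^22\beta}.
\ee
This is below $4\times10^{-4}$ for $m_\chi\le\mu\le400\GeV$ and $\tan\beta\ge5$. The ratio of the SD to the SI cross section limit is set mainly by the target, and is about $1.5\times10^5$ for xenon \cite{XENON}. This gives $Q\approx8$. The numerical examples below assume $Q\le10$.

\section{Results}

\subsection{Bayesian evidences for a general likelihood}

In this subsection we assume (A1) and (A2). We first show that a heavy singlino occurs only in $\cH_0$.

\begin{lemma}\label{lem2}
There is a $Y>0$ such that, on the support of $L$, $y\ge-Y$ and all points with $y>Y$ belong to $\cH_0$. The $F_i$ are bounded. As $y\to\infty$, uniformly,
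\be\label{heavy}
\theta=\frac{\lambda^2v\sin2\beta}{2\kappa\mu}\,\big[1+O(1/y)\big].
\ee
\end{lemma}

\begin{proof}
The condition $M_{HH}\ge m_0^2$ bounds $y$ from below. Both $M_{HH}$ and $M_{HS}/\lambda$ are affine in $y$, and $M_{HH}$ has a slope bounded away from zero. Hence $M_{HS}/[\lambda(M_{HH}-z)]$ is bounded for $0\le z\le x_+$. It follows that $\phi$, $N$ and $F_i$ are bounded for $|\theta|\le1$, and that
\be
M_{SS}-z-\frac{M_{HS}^2}{M_{HH}-z}=4y^2+O(y).
\ee
Taking $z=x_+$ shows that both eigenvalues of the $(H,S)$ block exceed $x_+$ for large $y$. By interlacing, so does the second eigenvalue of $M$, and the point belongs to $\cH_0$. Taking $z=x$ gives $u=4y^2+O(y)$. Since $g=-2vy\sin2\beta+O(1)$, Eq.~(\ref{heavy}) follows.
\end{proof}

We choose $Y$ large enough that the bracket in Eq.~(\ref{heavy}) exceeds $1/2$ for $y>Y$. Let $\cZ_0^<$ and $\cZ_0^>$ be the parts of $\cZ_0$ with $y\le Y$ and $y>Y$. Let
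\be
d\omega=\mu^{-p_2}|y|^{p_2-1}\,dy\,dA_\kappa\,d\zeta
\ee
on $|y|\le Y$. This is a finite measure.

\begin{theorem}\label{th1}
Let $p\ne1$ and $\nu=\min(1,p)$. Add the constraint $|\theta|\le\epsilon$ to $\cH_0$ and $\cH_2$, and let $\epsilon\to0$.

(a) One has $\cZ_2=[C_2+o(1)]\,\epsilon^\nu$ and $\cZ_0^<=[C_0+o(1)]\,\epsilon^\nu$, with the finite constants
\begin{align}
C_i&=\int d\omega\int d\lambda\;\lambda^{p-2}\sum_{A_\lambda:\,g=0}\frac{2|u|\,F_i}{|g'|} &&(p>1),\label{Cgt}\\
C_i&=\frac1p\int d\omega\int dA_\lambda\,\left|\frac ug\right|^p_{\lambda=0}F_i^0 &&(p<1).\label{Clt}
\end{align}

(b) One has $\cZ_0^>=[B+o(1)]\,\epsilon^{p_1/2}$, with
\be\label{B}
B=\frac1{p_1}\int_{\kappa>0}d\kappa\,dA_\lambda\,dA_\kappa\,d\zeta\;\kappa^{p_2-1}
\left(\frac{2\kappa\mu}{v\sin2\beta}\right)^{p_1/2}F_0^\infty .
\ee

(c) Let $p_1=p_2=1$. Suppose that a measurement of the line shape also requires every point of $\cH_1$ to satisfy either $|\theta|\le\epsilon$ or $|m_s^2-x|\le\delta\,x$. Then $\cZ_1=O\big(\epsilon+\delta^2\ln(1/\delta)\big)$ as $\epsilon,\delta\to0$.
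\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem2}, $|y|\le Y$ in both cases, and so $u$ is bounded. Substituting $\kappa=\lambda y/\mu$ in Eq.~(\ref{master}), the evidence becomes
\be
\int d\omega\int d\lambda\,\lambda^{p-1}I,\qquad
I=\int dA_\lambda\,F_i\,\mathbf 1\big[\lambda|g|\le\epsilon|u|\big].
\ee
After multiplication by $D$, the equation $g=\text{const}$ is quadratic in $A_\lambda$, with leading coefficient $-2\mu v\neq0$. So $g$ takes each value at most twice. With $|g'|\ge k$ this gives, for every $s>0$,
\be\label{sublevel}
\text{length}\,\{A_\lambda\text{ in the support of }L:\ |g|\le s\}\le4s/k .
\ee
Hence $I\le C\min(1,\epsilon/\lambda)$. Here and below $C$ denotes constants independent of $\epsilon$ and $\delta$.

Let $p>1$. Then $\lambda^{p-1}I/\epsilon\le C\lambda^{p-2}$, which is integrable. Fix the variables other than $A_\lambda$. As $\epsilon\to0$, the allowed set shrinks to intervals around the zeros of $g$, each of length $2\epsilon|u|/(\lambda|g'|)+o(\epsilon)$. Assumption (A2) and dominated convergence give Eq.~(\ref{Cgt}).

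Let $p<1$ and put $\lambda=\epsilon w$. The evidence divided by $\epsilon^p$ has the integrand $w^{p-1}I\le Cw^{p-1}\min(1,1/w)$, which is integrable on $(0,\infty)$. Almost everywhere, $I$ tends to $\int dA_\lambda F_i^0\,\mathbf 1[w|g|\le|u|]$, with $g$ and $u$ taken at $\lambda=0$. Dominated convergence and integration over $w$ give Eq.~(\ref{Clt}).

(b) For $y>Y$ we have $\kappa>0$. Keep $\kappa$ as a variable and put $\lambda=\epsilon^{1/2}w$, which extracts the factor $\epsilon^{p_1/2}$. By the choice of $Y$, the constraint implies $w^2\le4\kappa\mu/(v\sin2\beta)$. This provides an integrable majorant.

At fixed $w$ and $\kappa$, $y\to\infty$ as $\epsilon\to0$. Thus $F_0\to F_0^\infty$, and by Eq.~(\ref{heavy}) the constraint tends to $w^2\le2\kappa\mu/(v\sin2\beta)$. Integrating $w^{p_1-1}$ over this range gives Eq.~(\ref{B}).

(c) The points with $|\theta|\le\epsilon$ contribute $O(\epsilon)$, by the estimate in (a). For the others, $|y|\le Y$ and $\tau_*=x-a+\theta^2u$ is bounded. So the trace of the mass matrix, and with it $m_3^2$, is bounded. Equation~(\ref{split}) then gives $|u|\le C\delta$, and $|\theta|\le1$ gives $\lambda|g|\le C\delta$.

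The first condition confines $A_\kappa$ to a length $C\min(1,\delta/|y|)$. The second does not involve $A_\kappa$, and by Eq.~(\ref{sublevel}) it confines $A_\lambda$ to a length $C\delta/\lambda$. The remaining measure is $\lambda\,d\lambda\,dy\,d\zeta/\mu$. The contribution is therefore at most
\[
C\delta\int_{-Y}^Ydy\,\min(1,\delta/|y|)=O\big(\delta^2\ln(1/\delta)\big).\qedhere
\]
\end{proof}

The different powers have a simple origin. A light singlet hides by alignment, which costs one power of $\epsilon$ in $A_\lambda$. At fixed $\kappa$, lowering $\lambda$ also makes the singlet heavy, so that $\theta\propto\lambda^2$ and the cost is only $\epsilon^{1/2}$. The factor $\delta^2$ in (c) is level repulsion: a close pair requires tuning both a diagonal and an off-diagonal entry.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Likelihood & $K_{02}$ & $K_{10}$ & $K_{12}$\\
\hline
Admits an arbitrarily heavy singlino ($B>0$) & $\epsilon^{-1/2}$ & $\epsilon^{-1/2}$ & $\epsilon^{-1}$\\
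Vanishes above some singlino mass & $\to C_0P_2/(C_2P_0)$ & $\epsilon^{-1}$ & $\epsilon^{-1}$\\
\hline
\end{tabular}
\caption{Bayes factors for flat priors as $\epsilon\to0$, with the signals of $\cH_1$ added. We assume that $\cZ_1$, $C_0$ and $C_2$ are non-zero.}
\label{tab}
\end{table}

Table~\ref{tab} lists the resulting Bayes factors. We draw four conclusions.
\begin{itemize}
\item If $B>0$ and $\cZ_1>0$, sufficiently precise null results rank the scenarios as $\cH_1,\cH_0,\cH_2$, with Bayes factors that grow without bound. This holds whatever preference the other data give to $\cH_2$. The condition $B>0$ only asks that a set of positive measure survive in the MSSM limit.
\item The growth is slow. A tenfold increase in $K_{02}$ requires a factor of $10^4$ in the rate precision $\epsilon^2$. For general priors with $p_1<2$, $K_{02}\propto\epsilon^{p_1/2-\nu}$, and this exponent tends to zero as the priors become logarithmic.
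\item If the data require a light singlino, $K_{02}$ has a finite limit. Better rate measurements then cease to discriminate between $\cH_0$ and $\cH_2$.
\item Rate measurements of this kind can only favour $\cH_1$. Mass resolution acts in the opposite direction: by (c), $\cH_0$ takes first place once $\delta^2\ln(1/\delta)\ll\epsilon^{1/2}$, provided $B>0$.
\end{itemize}

\subsection{Bounds on the Bayes factors for a light singlino}

We now make the light singlino case quantitative, in the setting of Section~\ref{light}. Let $\cZ[J]$ be the evidence from points with $c\in J$. The evidence of $\cH_0$ in this setting is $\cZ_0^\chi=\cZ[I_0]$, where $I_0=(x_+,\Lambda)$.

The idea is to map each allowed point of $\cH_0$ to an allowed point with a lighter singlet and a smaller $\lambda$. The difficulty is that the original point may pass the SI limit only because it lies at a blind spot, which the map destroys. The SD limit controls this case.

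\begin{theorem}\label{th2}
Let $T$ be an affine map of $I_0$ onto an interval $J\subset(c_0,x_+)$, where $c_0>0$. Suppose that $|T'|=t\le1$ and that, on $I_0$,
\be
|T(c)-x|\ge t\,(c-x),\qquad \epsilon(T(c))\ge\epsilon(c)/\sigma
\ee
for some $\sigma\ge1$. Put
\be\label{r}
r=\min\left\{\frac t\sigma,\ \left[(1+Q)\frac{\Lambda}{c_0}-Q\right]^{-1/2}\right\}.
\ee
Then every likelihood of the form (\ref{Llight}) that satisfies Eq.~(\ref{Q}) obeys
\be\label{bound}
\cZ[J]\ \ge\ \gamma\,t\,r^p\,\cZ_0^\chi .
\ee
Here $\gamma$ is the posterior mean over $I_0$ of $\rho(\tau_*')/\rho(\tau_*)$, and a prime denotes the value at the point $(\lambda',c',\xi')=(r\lambda,T(c),\xi)$.
\end{theorem}

\begin{proof}
Take a point with $c\in I_0$ and $L>0$. We show that $L'\ge L$.

\emph{Parameter ranges.} Since $0<c'<c<m_\chi^2$, the image has no tachyon. It has $\kappa'=r\kappa$ and $|A_\kappa'|<4|y|\le800\GeV$, so it lies in the box.

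\emph{Mixing.} We have
\be
|\theta'|=\frac{r\lambda|g|}{|c'-x|}\le\frac rt\,|\theta|\le\frac{|\theta|}\sigma\le\epsilon(c').
\ee
None of $\lambda$, $|\theta|$ and $c$ has increased, so $G'\ge G$.

\emph{Direct detection.} The SD amplitude is multiplied by $r^2\le1$. Eliminating $\alpha_1$ from Eq.~(\ref{amps}) gives
\be
{\cal A}_{\rm SI}'=r^2\left[\frac c{c'}\,{\cal A}_{\rm SI}-\left(\frac c{c'}-1\right)\lambda^2\alpha_0\right].
\ee
The original point passes the SD limit, so Eq.~(\ref{Q}) gives $\lambda^2|\alpha_0|\le Q\,\ell_{\rm SI}$. It also passes the SI limit. Since $1<c/c'\le\Lambda/c_0$,
\be
|{\cal A}_{\rm SI}'|\le r^2\left[(1+Q)\frac\Lambda{c_0}-Q\right]\ell_{\rm SI}\le\ell_{\rm SI}.
\ee
This proves $L'\ge L$.

In the variables $(\lambda,c,\xi)$ the prior measure is $\lambda^{p-1}d\lambda\,dc$ times a measure in $\xi$. The map is one-to-one and multiplies this measure by $t\,r^p$. The factor $N$ is unchanged. Integrating $LN\rho(\tau_*)$ over the image therefore gives at least $\gamma\,t\,r^p\cZ_0^\chi$.
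\end{proof}

The parameter $\sigma$ measures how much more sensitive the searches are at the lower mass. Both $\sigma$ and $Q$ are unchanged when the limits improve together. If $\lambda$ has a lower cut $\lambda_{\min}$, the same proof applies with $\cZ_0^\chi$ restricted to $\lambda\ge\lambda_{\min}/r$.

\emph{The scenario $\cH_2$.} Choose $c_0=(80\GeV)^2$ and
\be
T(c)=x_--t\,(c-x_+),\qquad t=\frac{x_--c_0}{\Lambda-x_+}=\frac{8484}{143616}\simeq0.0591 .
\ee
The condition on $|T(c)-x|$ holds because $x-x_-\ge t\,(x_+-x)$. For $Q\le10$ the second entry in Eq.~(\ref{r}) is at least $265^{-1/2}\simeq0.0614$, so $r=t/\sigma$. Hence
\be\label{H2}
\cZ_2\ge\gamma\,\sigma^{-p}\,t^{p+1}\,\cZ_0^\chi .
\ee
The factor $t^{p+1}$ is $2.06\times10^{-4}$ for flat priors and tends to $0.059$ as $p\to0$.

The constant is close to optimal. Take flat priors, $m_\chi=400\GeV$ and $g$ bounded away from zero. Let the only constraint be a mass-independent $\epsilon\to0$. The $\lambda$ integral then gives a density proportional to $(c-x)^2$, and
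\be
\frac{\cZ[J]}{\cZ_0^\chi}\to\frac{(x-c_0)^3-(x-x_-)^3}{(\Lambda-x)^3-(x_+-x)^3}=2.61\times10^{-4}.
\ee
For the mass range 80--122 GeV, the bound therefore cannot be raised by more than a factor of $1.27$.

The factor $\gamma$ accounts for the change in the mixing shift of the Higgs mass. Put $d=\theta^2(c-x)\ge0$. Then
\be
\tau_*=x-a+d,\qquad \tau_*'=x-a-qd,\qquad 0\le q\le r^2/t\le t .
\ee
Since $d\le\Lambda\sup\epsilon^2$, $\gamma\to1$ as the mixing limits tighten. At any precision, if $a-x\le e$ with $e\ge0$, then
\be
\tau_*'^2-\tau_*^2=2(a-x)(1+q)d-(1-q^2)d^2\le e^2\,\frac{1+t}{1-t}.
\ee
For example, let $\rho$ be a centred Gaussian of width $x_+-x$, which is a 3 GeV error. If the MSSM prediction $\sqrt a$ does not exceed 128 GeV, then $\gamma\ge\exp[-(1+t)/(2-2t)]>0.569$.

\emph{The scenario $\cH_1$.} Choose $c_0=x_-$ and the two maps
\be
T_\pm(c)=x\pm t_\pm(c-x),\qquad t_\pm=\frac{|x_\pm-x|}{\Lambda-x}.
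\ee
Their images are disjoint and lie in $[x_-,x_+]$. When the signals are added there is no mixing limit in this window, so $\sigma=1$. For $Q\le10$ we have $r=t_\pm$, and
\be\label{H1}
\cZ_1\ge\gamma_1\,\big(t_+^{p+1}+t_-^{p+1}\big)\,\cZ_0^\chi ,
\ee
where $\gamma_1$ is the smaller of the two means. The bracket is $2.80\times10^{-7}$ for flat priors, and again $\gamma_1\to1$ as the mixing limits tighten.

\emph{Bayes factors.} Let $f=\cZ_0^\chi/\cZ_0$ be the fraction of the $\cH_0$ evidence that comes from the region of Section~\ref{light}. For flat priors, Eqs.~(\ref{H2}) and (\ref{H1}) and the published prior odds (\ref{priorodds}) give
\be\label{final}
K_{02}\le\frac{20\,\sigma^2}{\gamma f},\qquad K_{01}\le\frac{245}{\gamma_1f}.
\ee
In the Gaussian example the first bound is $K_{02}\le35\,\sigma^2/f$.

Suppose that this region dominates, so that $f\simeq1$, and that searches between 80 and 122 GeV are no more sensitive than those at higher mass. Then null results of the form (\ref{Llight}) cannot give strong evidence against $\cH_2$, however precise they become. In the limit of high precision, $K_{02}>100$ requires $\sigma^2>5$. That is, the light scalar searches must be at least five times more sensitive in the squared mixing.

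\subsection{Posterior distribution of the light scalar mass}

Ref.~\cite{AS} found the light scalar of $\cH_2$ centred below the $W$ mass, and attributed the position of the peak to direct searches. Prior volume alone produces such a peak.

Take flat priors in the setting of Section~\ref{light}, with $m_\chi>125\GeV$. Let the only constraint that depends on $\lambda$ or $c$ be a mass-independent $\epsilon\to0$. The integral over $\lambda$ and $A_\lambda$ is then proportional to $|c-x|^n$. By Eq.~(\ref{Cgt}), $n=1$ when alignment is accessible. When $g$ is bounded away from zero, direct integration over $\lambda$ gives $n=2$. Thus
\be
p(m_s)\propto m_s\,(x-m_s^2)^n,\qquad m_s^{\rm peak}=\frac{125\GeV}{\sqrt{2n+1}} .
\ee
The peak is at $72\GeV$ for $n=1$ and at $56\GeV$ for $n=2$. A maximum below $m_W$ is therefore not in itself a hint of a particle at that mass.

\section{Conclusions}

We have determined how the Bayesian comparison of the pNMSSM Higgs scenarios responds to improving null results. The answer depends on the singlino mass.
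\begin{itemize}
\item If the singlino may be arbitrarily heavy, precise rate measurements eventually become decisive. For flat priors they place $\cH_2$ last, reversing its position in Ref.~\cite{AS}. They place $\cH_1$ first unless the mass resolution improves as well.
\item If the singlino must be light, the Bayes factor between $\cH_0$ and $\cH_2$ saturates. Below 400 GeV it obeys the explicit bound (\ref{final}), which does not depend on the overall strength of the Higgs coupling and direct detection limits. Strong evidence against $\cH_2$ then calls for dedicated light scalar searches, or for probes that do not weaken with $\lambda$.
\end{itemize}

The results have limitations. They do not constitute a new global fit, and we have not evaluated $B$, $C_i$ or $f$ for current data. Both theorems use the mass matrix (\ref{M}), with further corrections represented only by $\tau$. We assume a heavy second doublet, so three degenerate scalars are not considered.

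Theorem~\ref{th1} is asymptotic. Its power laws may set in only at very small $\epsilon$, and they end where the allowed $\lambda$ reaches any lower cut in the prior.

Theorem~\ref{th2} holds at leading order in $\lambda$ and for the likelihoods (\ref{Llight}). These do not cover data that need a non-zero coupling, such as resonant annihilation or searches for displaced decays. Nor do they cover cancellations between singlet and MSSM contributions to the Higgs couplings. The theorem also allows a metastable electroweak vacuum. A stability cut $c>m_\chi^2/4$ can be included by choosing $c_0\ge\Lambda/4$, which gives a bound for $\cH_2$ only when $\sqrt\Lambda<244\GeV$.

A natural next step is to evaluate Eqs.~(\ref{Cgt}) and (\ref{B}) numerically. These integrals have one dimension fewer than the full fit, and they fix the limiting Bayes factors without resolving the narrow allowed regions.

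\end{document}
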